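\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{stats*}{Statements}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\newtheorem*{defA*}{Condition A}
\newtheorem*{defB*}{Condition B}
\newtheorem*{defC*}{Condition C}
\newtheorem*{nots*}{Notations}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{\Large\textbf{Breakdown of superfluidity below the speed of sound\\
for the Gross--Pitaevskii equation in a channel}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the flow of a Gross--Pitaevskii fluid past an obstacle in a channel
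of dimension at most three. We prove that, on a range of speeds which extends
below the speed of sound, every global regular solution of finite energy exerts
a positive mean drag, with a lower bound independent of the initial data.
This holds for every rigid body or repulsive potential whose profile has a
single hump. For a large convex body we obtain an explicit range in terms of the
fraction of the channel that it blocks. For a thin planar barrier of arbitrary
profile the result is sharp: drag begins exactly at the speed where the steady
flow ceases to exist. In one dimension we also show that the number of dark
soliton eigenvalues of the Zakharov--Shabat operator grows at least linearly in
time. The main tool is a Morawetz functional, which in the sharp case is built
from the critical steady flow.
\end{abstract}

\section{Introduction}
\subsection{}
According to Landau's criterion \cite{La}, an obstacle can move through a
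superfluid without drag if it is too slow to excite linear waves. For the
Gross--Pitaevskii (GP) equation this means slower than sound. Frisch, Pomeau
and Rica \cite{FPR} found numerically that a disc feels a drag at much lower
speeds. Hakim \cite{Ha} analyzed the transition in one dimension. The steady
flow disappears in a saddle-node bifurcation at a subsonic critical speed,
and above this speed his computations show a repeated emission of dark
solitons. The drag in this regime was studied by numerical and asymptotic
methods in \cite{Pa,LEGK}, and the solitons were observed in \cite{EA}.

The mathematical literature deals mainly with steady flows. They were
constructed by Mari\c{s} \cite{Ma} in one dimension and by Lin and Wei
\cite{LW} in the plane. The dynamics with a point obstacle at rest is treated
in \cite{ILR}. The recent paper \cite{CV} studies the one-dimensional stationary
problem for a general positive measure, and interprets its critical speed as the
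threshold for drag.

We know of no published proof that a persistent drag occurs at a subsonic
speed. It does not follow from the loss of a steady state. The equation is
Hamiltonian, so the fluid might oscillate near the obstacle forever. It might
also settle on another steady state: in the plane such states have been found
numerically beyond the first bifurcation \cite{GVC}. We exclude these
possibilities in a channel, for initial data of any size.

We use multipliers of Morawetz type \cite{Mo,LS} to bound time averages, in the
spirit of the auxiliary functionals of \cite{TGD}. The restriction that the
momentum flux imposes on a channel flow is familiar in hydraulics \cite{BL}.
Our sharp multiplier comes from the null vector at the saddle-node. Lacey
\cite{Lac} used such a null vector to prove blow-up for semilinear heat
equations. Here it turns the derivative of the Morawetz functional into a sum
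of squares.

\subsection{}
Let $\Sigma$ be a flat torus or a smooth bounded domain of dimension
$d-1\leq2$. For $d=1$ it is a point. The channel is
$\mathcal C=\R\times\Sigma$, with coordinates $(x,y)$. All integrals and volumes
in $\mathcal C$ are divided by the measure of $\Sigma$.

The obstacle consists of a potential $0\leq V\in L^\infty(\mathcal C)$ and a
body $K$, the closure of a smooth bounded open set which does not touch the
walls. Both are supported in a slab $|x|\leq\ell$. Either may be absent, and
$K=\varnothing$ if $d=1$. We denote by $n$ the outward normal of $K$. In
$\Omega=\mathcal C\setminus K$ we consider the GP equation in the frame of the
obstacle:
\begin{equation}\label{gp}
\ii\psi_t+\Delta\psi=(2|\psi|^2+V-v^2-2)\psi,\qquad
\psi=\ee^{\ii vx}u,\qquad v>0,
\end{equation}
with the Dirichlet condition on $\partial K$ and the Neumann condition on the
walls. The stream $\ee^{\ii vx}$ has speed $2v$ and the speed of sound is $2$,
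so $v$ is the Mach number.

Let $\mathcal X$ be the set of bounded $u$ which satisfy the boundary conditions
and have $\nabla u\in H^1(\Omega)$, $|u|^2-1\in L^2(\Omega)$. By a
\emph{solution} we mean one with values in $\mathcal X$ such that
\[
w=u-u_0\in C(\R_+;H^2)\cap C^1(\R_+;L^2),\qquad u_0=u|_{t=0}.
\]

\begin{rem*}
For $d\leq2$ every $u_0\in\mathcal X$ generates a unique solution
(Lemma \ref{exist}). For $d=3$ we do not discuss global existence, and the
theorem applies to every solution that is global.
\end{rem*}

\subsection{Dissipative flows: definition and conditions}
The energy and the drag are
\[
E=\int_\Omega|\nabla u|^2+(|u|^2-1)^2+V|u|^2,\qquad
F=-\int_\Omega V\partial_x|u|^2-\int_{\partial K}n_x|\partial_nu|^2 .
\]
We shall see that $\dd E/\dd t=2vF$.

\begin{Def*}
The Mach number $v$ is \emph{dissipative} if there are $c_1,c_2>0$ such that
every solution satisfies
\[
c_1\leq\liminf_{T\to\infty}\frac1T\int_0^TF\,\dd t
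\leq\limsup_{T\to\infty}\frac1T\int_0^TF\,\dd t\leq c_2 .
\]
\end{Def*}

The energy of every solution then grows linearly. In particular there are no
steady or time-periodic flows, with or without vortices. We consider three
classes of obstacles.

\begin{defA*}
\textit{An obstacle with a single hump}:
\begin{itemize}
\item $xn_x\geq0$ on $\partial K$.
\item For each $y$, $V(x,y)$ is nondecreasing for $x\leq0$ and nonincreasing
for $x\geq0$.
\item $m:=|K|+\theta\int_\Omega V>0$, where
$\theta^{-1}=\max\{1,\|V\|_\infty,\ell^2\|V\|_\infty\}$.
\end{itemize}
\end{defA*}

\begin{defB*}
\textit{A large body}:
\begin{itemize}
\item $V=0$, and $(\mathcal C,K)$ is the dilation by a factor $L$ of a fixed
pair $(\mathcal C_1,K_1)$.
\item $K_1$ is nonempty and convex, and $xn_x\geq0$ on $\partial K_1$.
\end{itemize}
We denote by $\sigma\in(0,1)$ the fraction of the section $x=0$ left open by
the body.
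\end{defB*}

\begin{defC*}
\textit{A thin barrier}:
\begin{itemize}
\item $K=\varnothing$, and $V=V(x)$ is supported in $[0,\ell]$.
\item $g:=\int V\,\dd x>0$ and $\ell\,(3g+g^{1/3})\leq1/16$.
\end{itemize}
\end{defC*}

When $d=1$ we also use the Zakharov--Shabat operator \cite{ZS}
\[
D=\begin{pmatrix}\ii\partial_x&u\\ \bar u&-\ii\partial_x\end{pmatrix}
\quad\text{in }L^2(\R;\mathbb C^2).
\]
Its spectrum in $(-1,1)$ consists of eigenvalues, which correspond to the dark
solitons of the free GP equation. Let $\mathcal N_\lambda(u)$ be the rank of
its spectral projection on $[-\lambda,\lambda]$.

\subsection{Main theorem}

\begin{thm*}
\textup{1.} There is an absolute constant $c_0>0$ such that, under Condition
\textup{A}, $v$ is dissipative whenever
\[
|v-1|\leq c_0\min\{m^{2/3},(m/\ell)^{1/2}\}.
\]

\textup{2.} Under Condition \textup{B}, if
\[
27v^4>\sigma(2v^2+1)^3,
\]
then $v$ is dissipative for all sufficiently large $L$.

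\textup{3.} Under Condition \textup{C} there is $v_*\in(0,1)$ such that a steady
solution exists for $0<v\leq v_*$, and every $v\in(v_*,1]$ is dissipative.

\textup{4.} Let $d=1$ and let $v$ be one of the dissipative values in parts
\textup{1} and \textup{3}. Then there are $\lambda\in(0,1)$ and $c_3>0$ such
that $\liminf_{t\to\infty}\mathcal N_\lambda(u(t))/t\geq c_3$ for every solution.
\end{thm*}

\begin{rem*}
For a large disc which blocks half of a planar channel, part 2 covers
$1/2<v\leq9/4$. The lower end of the range tends to zero with $\sigma$.
Condition C allows any profile, provided the barrier is weak enough or narrow
enough. Section 3 gives $1-v_*=O(g^{2/3})$, so the exponent $2/3$ in part 1
cannot be improved.
\end{rem*}

\begin{rem*}
We determine the exact threshold only under Condition C. Parts 1 and 2 give
sufficient conditions. The proof needs a bounded cross-section, and it does not
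show that vortices or solitons are shed periodically.
\end{rem*}

\section{Basic identities}

\begin{nots*}
We put
\[
\rho=|\psi|^2,\quad \eta=\rho-1,\quad p=\Im(\bar uu_x),\quad
j=\Im(\bar\psi\psi_x)=v\rho+p .
\]
A \emph{pair} $(a,b)$ consists of real functions $a\in W^{1,\infty}(\R)$,
$b\in W^{2,\infty}(\R)$ such that $a',b',b''$ decay exponentially. We write
$[b]=\int b'\,\dd x$ and
\begin{align*}
Q_{a,b}(\psi)&=\int_\Omega\Bigl(b'(2|\psi_x|^2+\rho^2)+2a'j
+\tfrac12b''\rho_x+V(b\rho)_x\Bigr)
+\int_{\partial K}b\,n_x|\partial_n\psi|^2,\\
Q^\infty_{a,b}&=(2v^2+1)[b]+2v[a].
\end{align*}
We fix a smooth even function $\chi$, nonincreasing on $\R_+$, equal to $1$ on
$[-1,1]$ and to $0$ outside $[-2,2]$. We put $\chi_R(x)=\chi(x/R)$, always with
$R\geq1+\ell$. Constants $C$ do not depend on the solution unless we say so.
\end{nots*}

\subsection{Mass and momentum}

\begin{lem}\label{local}
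If the pair $(a,b)$ has compact support, then
\[
\frac{\dd}{\dd t}\int_\Omega(a\rho+bj)=Q_{a,b}(\psi).
\]
This remains true if $v^2+2$ in \eqref{gp} is replaced by any real constant.
\end{lem}

\begin{proof}
The continuity equation gives $\frac{\dd}{\dd t}\int a\rho=2\int a'j$.
Write the right-hand side of \eqref{gp} as $U\psi$. Then
\[
\frac{\dd}{\dd t}\int bj=\Im\int\bar\psi_t(2b\psi_x+b'\psi)
=\int U(b\rho)_x-\Re\int\Delta\bar\psi\,(2b\psi_x+b'\psi).
\]
The first term equals $\int b'\rho^2+V(b\rho)_x$. On $\partial K$ we have
$\psi=0$ and $\nabla\psi=n\,\partial_n\psi$, so the second term equals
\[
\int_\Omega\Bigl(2b'|\psi_x|^2+\tfrac12b''\rho_x+(b|\nabla\psi|^2)_x\Bigr)
+2\int_{\partial K}b\,n_x|\partial_n\psi|^2 .
\]
Finally, $\int_\Omega(b|\nabla\psi|^2)_x=-\int_{\partial K}b\,n_x|\partial_n\psi|^2$.
\end{proof}

For a general pair we define the Morawetz functional
\[
\Phi_R(t)=\int_\Omega\chi_R\bigl(a\eta+b(j-v)\bigr)
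=\int_\Omega\chi_R\bigl((a+vb)\eta+bp\bigr).
\]

\begin{lem}\label{cut}
For every pair we have
\begin{gather}
|\Phi_R|\leq C\bigl(R^{1/2}E^{1/2}+R^{1/4}E^{3/4}\bigr),\label{size}\\
\Bigl|\frac{\dd\Phi_R}{\dd t}-Q_{a,b}(\psi)+Q^\infty_{a,b}\Bigr|
\leq C\bigl((E/R)^{1/2}+E/R\bigr).\label{rate}
\end{gather}
\end{lem}

\begin{proof}
Since $|p|\leq(1+|\eta|^{1/2})|u_x|$, H\"older's inequality gives \eqref{size}.

Put $(\tilde a,\tilde b)=(\chi_R-1)(a,b)$. This pair vanishes near the obstacle,
and $[\tilde a]=-[a]$, $[\tilde b]=-[b]$. By Lemma \ref{local}, the expression
inside the modulus in \eqref{rate} equals
\[
\int_\Omega\tilde b'(2|\psi_x|^2+\rho^2-2v^2-1)+2\tilde a'(j-v)
+\tfrac12\tilde b''\rho_x .
\]
The functions $\tilde a',\tilde b',\tilde b''$ are $O(R^{-1})$ in $L^\infty$ and
$O(R^{-1/2})$ in $L^2$. Since $|\psi_x|^2=|u_x|^2+2vp+v^2\rho$, the factors
multiplying them are bounded by $C(e^{1/2}+e)$, where $e=|u_x|^2+\eta^2$.
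\end{proof}

\subsection{Energy}

\begin{lem}\label{exist}
Every solution satisfies
\begin{equation}\label{work}
E(t)-E(0)=2v\int_0^tF\,\dd t' .
\end{equation}
If $d\leq2$, there is a unique solution for every $u_0\in\mathcal X$.
\end{lem}

\begin{proof}
The operator $A=-\Delta-2\ii v\partial_x+V$ is self-adjoint on the $H^2$
functions satisfying the boundary conditions, and
\[
\ii w_t=Aw+Au_0+2\eta u .
\]
Taking the real scalar product with $w_t$ and integrating in time, we obtain
\begin{equation}\label{ham}
E(t)-E(0)=-2v\Im\int_\Omega\bar w\,(u+u_0)_x
=-2v\lim_{R\to\infty}\int_\Omega\chi_R\bigl(p(t)-p(0)\bigr).
\end{equation}
The second equality is an integration by parts, using $\|\chi_R'\|_2\to0$.
For the constant pair $(-v,1)$ we have $\Phi_R=\int\chi_Rp$, $Q_{a,b}=-F$ and
$Q^\infty_{a,b}=0$. Hence \eqref{rate} gives \eqref{work}.

The map $w\mapsto\eta u$ is locally Lipschitz on the domain of $A$, and
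$Au_0\in L^2$ does not depend on time. This gives local existence and uniqueness.
With constants depending on $u_0$, \eqref{ham} gives $E\leq C(1+\|w\|_2^2)$.
Since $\Im(\bar wu)=\Im(\bar wu_0)$, we also have
$\frac{\dd}{\dd t}\|w\|_2^2\leq C\|w\|_2(1+E^{1/2})$. Thus $\|w\|_{H^1}$ is
bounded on bounded time intervals. For $d\leq2$ we conclude as in \cite{BG}:
the inequalities
\[
\|w\|_\infty^2\leq C\log(2+\|w\|_{H^2}),\qquad
\|\eta u\|_{H^2}\leq C(1+\|w\|_\infty^2)(1+\|w\|_{H^2})
\]
and Gronwall's lemma prevent blow-up in $H^2$.
\end{proof}

\section{Analysis of the stationary problem}

In this section $V$ satisfies Condition C and $0<v\leq1$. We fix the current
$j=v$ and vary the density $s$ at infinity. For $s\geq v^{2/3}$ put
\[
\mu_s=\frac{v^2}{s^2}+2s,\qquad G_s(r)=\frac{v^2}{r^3}+2r^3-\mu_sr,\qquad
k^2=G_s'(\sqrt s)=4\Bigl(s-\frac{v^2}{s^2}\Bigr).
\]
Both $\mu_s$ and $k\geq0$ increase with $s$. The function $G_s$ is convex on
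$r>0$. It is nonnegative if $s=v^{2/3}$. If $s>v^{2/3}$, it has two zeros, one
at $\sqrt s$ and one below $v^{1/3}$. For $s>v^{2/3}$ consider the problem
\begin{equation}\label{stat}
r''=G_s(r)+Vr,\qquad r>0,\qquad r-\sqrt s\in H^2(\R).
\end{equation}
Each solution gives a steady solution $r\exp(\ii v\int r^{-2}\dd x)$ of
\eqref{gp} with $\mu_s$ in place of $v^2+2$. For $s=1$ it is a solution in the
sense of \S1.2.

Any solution of \eqref{stat} is strictly convex where $r>\sqrt s$, so
$r\leq\sqrt s$. Since $V\neq0$, the strong maximum principle gives $r<\sqrt s$.
As $\sqrt s$ is a saddle of $r''=G_s(r)$, the difference $\sqrt s-r$ is
comparable to $\ee^{-k|x|}$. The linearized operator
\[
H=-\partial_x^2+G_s'(r)+V
\]
has essential spectrum $[k^2,\infty)$.

\begin{lem}\label{ric}
Let $r$ solve \eqref{stat}, and let $\varphi>0$ solve $H\varphi=0$ on $\R$. Then
\[
\Bigl|\frac{r'}r\Bigr|\leq k+2g,\qquad
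\Bigl|\frac{(r\varphi)'}{r\varphi}\Bigr|\leq\frac43(k+2g).
\]
\end{lem}

\begin{proof}
If $f'+f^2\leq\kappa^2+V$ on $\R$ with $\kappa\geq0$, then $|f|\leq\kappa+g$.
Indeed, suppose $f(x_0)<-\kappa-g$. For $x\geq x_0$ the function
$\tilde f=f+g-\int_{x_0}^xV\geq f$ starts below $-\kappa$ and satisfies
$\tilde f'\leq\kappa^2-\tilde f^2$ while it is negative. It therefore tends to
$-\infty$ at a finite point, which is impossible. The upper bound follows by
reflection.

Put $\xi=r'/r$, $f_1=\varphi'/\varphi$ and $f_2=(f_1+3\xi)/4$. Since
$r\leq\sqrt s$ and $f_2^2\leq(f_1^2+3\xi^2)/4$,
\begin{align*}
f_1'+f_1^2&=G_s'(r)+V\leq k^2+V,\\
f_2'+f_2^2&\leq\tfrac14\bigl(G_s'(r)+3G_s(r)/r\bigr)+V
=3r^2-\mu_s+V\leq k^2/4+V .
\end{align*}
Hence $|f_1|\leq k+g$ and $|f_2|\leq k/2+g$. It remains to write
$\xi=(4f_2-f_1)/3$ and $\xi+f_1=(4f_2+2f_1)/3$.
\end{proof}

\subsubsection*{Properties of the critical solution}
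There is a number $s_*>v^{2/3}$ with the following properties.
\begin{enumerate}
\item Problem \eqref{stat} is solvable if and only if $s\geq s_*$.
\item For $s=s_*$ we have $k\leq10g+4g^{1/3}$.
\item For $s=s_*$ there is a solution $r$ for which $H\varphi=0$ has a positive,
exponentially decaying solution.
\end{enumerate}

\begin{proof}
We adapt the usual construction of extremal solutions, cf.\ \cite{CR}. By a
\emph{subsolution} we mean a positive function $r_0\leq\sqrt s$ in $W^{2,\infty}$
with $r_0''\geq G_s(r_0)+Vr_0$, whose limits at $\pm\infty$ exist and exceed
$v^{1/3}$.

\emph{Step 1: a subsolution yields a solution with $H\geq0$.}
Monotone iteration from the supersolution $\sqrt s$ gives a solution $r$ of the
differential equation with $r_0\leq r\leq\sqrt s$. It lies above every
subsolution that lies above $r_0$. For large $|x|$ it is concave and bounded, so
it tends to $\sqrt s$ and solves \eqref{stat}.

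Suppose $H$ has a negative eigenvalue $-\gamma$ with eigenfunction $f>0$. Then
\[
(r+\varepsilon f)''-G_s(r+\varepsilon f)-V(r+\varepsilon f)
=\varepsilon\gamma f+O(\varepsilon^2f^2),
\]
and $f$ decays faster than $\sqrt s-r$. So $r+\varepsilon f$ is a subsolution for
small $\varepsilon>0$, contradicting maximality.

\emph{Step 2: existence for $k\geq10g+4g^{1/3}$.}
Since $s\leq1+k^2/4$, we have $k^3\geq10gk^2+64g\geq40gs$. Hence
$f=(-\partial_x^2+k^2/4)^{-1}V$ satisfies
\[
0\leq f\leq g/k\leq k^2/(40s)\leq1/10 .
\]
For $r_0=\sqrt s\,\ee^{-f}$ we have $r_0''/r_0\geq V-k^2f/4$ and
\begin{equation}\label{Gf}
G_s(r_0)/r_0=v^2s^{-2}(\ee^{4f}-1)-2s(1-\ee^{-2f}).
\end{equation}
By Taylor's formula this is at most $-k^2f+16sf^2\leq-k^2f/4$. So $r_0$ is a
subsolution.

A solution for one value of $s$ is a subsolution for all larger values. The
values for which \eqref{stat} is solvable thus form a half-line. Its endpoint
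$s_*\geq v^{2/3}$ has property 2.

\emph{Step 3: the limit $s\downarrow s_*$.}
Take the solutions given by Step 1. Since $H\geq0$, Sturm theory gives a positive
solution of $H\varphi=0$. By Lemma \ref{ric}, $\xi=r'/r$ is uniformly bounded.
Integrating
\begin{equation}\label{xi}
\xi'+\xi^2=v^2r^{-4}+2r^2+V-\mu_s
\end{equation}
over unit intervals, and using the bound on $\xi$ again, we find that $r$ is
uniformly bounded away from zero.

Moreover, $r$ is monotone on $[\ell,\infty)$. For if $r'(x_0)=0$ with
$x_0\geq\ell$, the quadratic form of $H\geq0$ vanishes on
$r'\mathbf 1_{(x_0,\infty)}$. This would be a nonzero solution of $Hf=0$
vanishing on a half-line. The same argument applies on $(-\infty,0]$.

A subsequence therefore converges locally in $C^1$ to a solution $r$ of the
differential equation with $s=s_*$. It is bounded, bounded away from zero,
monotone on each side of $[0,\ell]$, and has $H\geq0$. If $s_*=v^{2/3}$, then
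$r''\geq Vr$ on $\R$, which is impossible for such a function. So $s_*>v^{2/3}$.
The limits of $r$ at $\pm\infty$ are zeros of $G_{s_*}$, and $H\geq0$ forces
$G_{s_*}'\geq0$ there. Both limits are thus $\sqrt{s_*}$, which proves
property 1.

If $H$ were invertible, the implicit function theorem would give solutions of
\eqref{stat} with $s<s_*$. Hence $0$ is the bottom of the spectrum of $H$. It lies
below the essential spectrum, and the ground state gives property 3.
\end{proof}

\section{The main inequalities}

We call a pair $(a,b)$ \emph{positive} if there is $\kappa>0$ such that
\begin{equation}\label{pos}
Q_{a,b}(\ee^{\ii vx}u)-Q^\infty_{a,b}\geq\kappa
\qquad\text{for all }u\in\mathcal X .
\end{equation}
We construct such a pair for each of the three classes. Fix a smooth, positive,
exponentially decaying function $\beta_0$, equal to $1$ on $[-1,1]$, with
$|\beta_0'|+|\beta_0''|\leq C\beta_0$. In each case we write $\beta=b'$ and take
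$b(0)=0$. Under Conditions A and B the integral over $\partial K$ in $Q_{a,b}$ is
then nonnegative whenever $\beta\geq0$.

\begin{lem}\label{A}
Under the hypotheses of part \textup{1} of the theorem there is a positive pair.
\end{lem}

\begin{proof}
Take $\beta(x)=\beta_0(x/\Lambda)$ with $\Lambda\geq\ell$, and $a=-2b$. Then
$b=x$ on the obstacle and $Q^\infty_{a,b}=(2(v-1)^2-1)[b]$. Extend $\psi$ by
zero to $K$. The identity
\[
2|\psi_x|^2-4j+\rho^2=2|\psi_x-\ii\psi|^2+\eta^2-1
\]
gives
\[
Q_{a,b}-Q^\infty_{a,b}\geq\int_{\mathcal C}\Bigl(2\beta|\psi_x-\ii\psi|^2
+\beta\eta^2-\tfrac12\beta''\eta+V(x\rho)_x\Bigr)-2(v-1)^2[b].
\]
For fixed $y$, each nonempty set $\{x:V(x,y)>\tau\}$, $\tau>0$, is an interval
with endpoints $x_-\leq0\leq x_+$. The integral of $(x\rho)_x$ over it is
nonnegative. Hence $\int V(x\rho)_x\geq0$, and we may replace $V$ by $\theta V$.
Since $|\rho_x|\leq2|\psi|\,|\psi_x-\ii\psi|$ and $\theta x^2V\leq1$,
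\[
2\beta|\psi_x-\ii\psi|^2+\theta V(x\rho)_x
\geq\theta V\rho\,(1-\tfrac12\theta x^2V)\geq\tfrac12\theta V\rho .
\]
Next, $\beta\eta^2-\frac12\beta''\eta\geq\frac12\beta\eta^2-(\beta'')^2/(8\beta)$.
We have $\eta^2=1$ on $K$, and $\eta^2+\theta V\rho\geq\frac34\theta V$ everywhere
because $\theta V\leq1$. Therefore, with an absolute constant $C_0$,
\[
Q_{a,b}-Q^\infty_{a,b}\geq\frac m4-\frac{C_0}{\Lambda^3}-C_0\Lambda(v-1)^2 .
\]
Choose $\Lambda=\max\{\ell,(16C_0/m)^{1/3}\}$. If $c_0$ is small, the right-hand
side is at least $m/8$.
\end{proof}

\begin{lem}\label{B}
Under the hypotheses of part \textup{2} of the theorem there is a positive pair.
\end{lem}

\begin{proof}
Let $\beta$ be the multiple of $\beta_0(x/\sqrt L)$ with integral $1$. Put
$\tau=(v/\sigma)^{1/3}$ and $a=-2\tau b$. Since
$2|\psi_x|^2-4\tau j\geq-2\tau^2\rho$ and $|\beta''|\leq C\beta/L$,
\[
Q_{a,b}\geq\int_\Omega\beta\bigl(\rho^2-2(\tau^2+C/L)\rho\bigr)
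\geq-(\tau^2+C/L)^2\int_\Omega\beta ,
\]
where $C$ is absolute. The plane $x=0$ meets the interior of $K_1$, because
$\partial K_1$ is smooth and $xn_x\geq0$. By convexity the measure of the
sections of $K_1$ is continuous at $x=0$. Hence $\int_\Omega\beta\to\sigma$ as
$L\to\infty$. Our lower bound for $Q_{a,b}-Q^\infty_{a,b}$ thus tends to
\[
4\tau v-\sigma\tau^4-2v^2-1=3v^{4/3}\sigma^{-1/3}-2v^2-1>0.\qedhere
\]
\end{proof}

\begin{lem}\label{C}
Let Condition \textup{C} hold, $0<v\leq1$ and $s_*>1$. Then there is a pair which
is positive for $v$ and for all nearby Mach numbers.
\end{lem}

\begin{proof}
Let $r,\varphi$ be as in property 3 of the critical solution. Put $\xi=r'/r$ and
\[
N(x)=\int_0^xr\varphi,\qquad b=\frac N{r^2},\qquad a'=-\frac{2v\beta}{r^2}.
\]
This defines a pair.

\emph{Step 1: $\beta>0$.}
We have $r^2\beta=r\varphi-2\xi N$. Property 2 and Condition C give
$(k+2g)\ell\leq1/4$. On $[0,\ell]$, Lemma \ref{ric} therefore gives
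\[
2|\xi|N\leq\tfrac12\ee^{1/3}r\varphi<r\varphi .
\]
On each of the two remaining half-lines, $\varphi$ and $r'$ are nonzero decaying
solutions of $Hf=0$. So $r\varphi=\gamma(r^2)'$ with a constant $\gamma\neq0$, and
\[
r^4\beta=r\varphi\,(r^2-N/\gamma).
\]
The last factor is constant. Hence $\beta$ keeps its positive sign.

\emph{Step 2: a sum of squares.}
Put $\zeta=\xi+\ii vr^{-2}$. Expanding the squares gives
\begin{equation}\label{sos}
Q_{a,b}(\psi)=\int\beta\Bigl(2|\psi_x-\zeta\psi|^2+(\rho-r^2)^2-r^4\Bigr)
+\int(\Theta\rho_x+\Theta_1\rho),
\end{equation}
where
\[
\Theta=\tfrac12\beta'+2\xi\beta+Vb,\qquad
\Theta_1=\beta\,(2r^2-2v^2r^{-4}-2\xi^2+V).
\]
We claim that $\Theta'=\Theta_1$. Let $z=\varphi/r$ and $W=2r^2-2v^2r^{-4}$.
The definition of $b$ and the equations for $r$ and $\varphi$ give
\[
\beta=z-2\xi b,\qquad z''+2\xi z'=2Wz .
\]
It follows that $\Theta=\frac12z'+\xi z+qb$, where, by \eqref{xi},
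\[
q=V-\xi'-2\xi^2=\mu_{s_*}-\xi^2-v^2r^{-4}-2r^2,\qquad q'=-2\xi(\xi'+W).
\]
Thus $\Theta$ is Lipschitz and
\[
\Theta'=(\xi'+W)(z-2\xi b)+q\beta=(\xi'+W+q)\beta=\Theta_1 .
\]
Since $\Theta$ decays exponentially, the last integral in \eqref{sos} vanishes.

\emph{Step 3: the constant.}
Both squares in \eqref{sos} vanish at $\psi_*=r\exp(\ii v\int r^{-2}\dd x)$, so
$Q_{a,b}(\psi)\geq Q_{a,b}(\psi_*)$. As $\psi_*$ is steady, the computation in
Lemma \ref{local} gives $Q_{\chi_Ra,\chi_Rb}(\psi_*)=0$. Letting $R\to\infty$, we
obtain
\begin{equation}\label{min}
Q_{a,b}(\psi)\geq Q_{a,b}(\psi_*)=\Bigl(\frac{2v^2}{s_*}+s_*^2\Bigr)[b]+2v[a].
\end{equation}
The function $2v^2/s+s^2$ is strictly increasing for $s\geq v^{2/3}$, and
$s_*>1\geq v^{2/3}$. Hence the right-hand side exceeds $Q^\infty_{a,b}$. With the
pair kept fixed, \eqref{min} holds for $\psi=\ee^{\ii v'x}u$ with any $v'$, while
$Q^\infty_{a,b}$ is continuous in the Mach number. This proves the last assertion.
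\end{proof}

\section{Eigenvalues of the Zakharov--Shabat operator}

Here $d=1$. We count eigenvalues by the difference of two Pr\"ufer angles, as in
renormalized oscillation theory \cite{Te}.

\begin{lem}\label{pruf}
Let $u\in\mathcal X$ and $0<\lambda<1$. For each $R$ there is a real function
$\alpha$ such that $h=u-\lambda\ee^{\ii\alpha}$ satisfies
$\alpha'=2\Re(h\ee^{-\ii\alpha})$ and
\[
\int\chi_R|h|^2\leq2\int\chi_R\eta+8(1-\lambda^2)R
+2\pi\bigl(\mathcal N_\lambda(u)+2\bigr).
\]
\end{lem}

\begin{proof}
For real $\nu$ the equation $Df=\nu f$ has a solution
$f=\varrho\,(\ee^{\ii\alpha_\nu/2},\ee^{-\ii\alpha_\nu/2})$ with $\varrho>0$ and
\[
\alpha_\nu'=2\Re(u\ee^{-\ii\alpha_\nu})-2\nu,\qquad\alpha_\nu(-2R)=0 .
\]
It follows that $|u-\nu\ee^{\ii\alpha_\nu}|^2=|u|^2-\nu^2-\nu\alpha_\nu'$. Take
$\alpha=\alpha_\lambda$ and $\delta=\alpha_{-\lambda}-\alpha_\lambda$. Adding the
identities for $\nu=\pm\lambda$ gives
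\begin{equation}\label{miura}
|h|^2\leq2\eta+2(1-\lambda^2)+\lambda\delta' .
\end{equation}
Since $\delta'=4\lambda$ at the zeros of $\delta$, we have $\delta\geq0$ for
$x\geq-2R$.

Suppose $\delta(x_1)=2\pi M$ with $x_1>-2R$ and an integer $M\geq2$. By continuity
there are $M+1$ values $\nu\in[-\lambda,\lambda]$ with the same $\alpha_\nu(x_1)$
modulo $2\pi$. The corresponding solutions satisfy the same self-adjoint boundary
conditions on $[-2R,x_1]$, so they are orthogonal there. Their span contains a
subspace of dimension $M-1$ of functions vanishing at both endpoints. Extended by
zero, these satisfy $\|Df\|\leq\lambda\|f\|$. Hence
$\mathcal N_\lambda(u)\geq M-1$.

Consequently $0\leq\delta\leq2\pi(\mathcal N_\lambda(u)+2)$ for $x\geq-2R$. Now
multiply \eqref{miura} by $\chi_R$ and integrate by parts.
\end{proof}

\section{Long-time behavior}

\begin{stats*}
\textup{1.} Every solution satisfies $E(t)\leq2E(0)+CT$ for $0\leq t\leq T$,
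$T\geq1$.

\textup{2.} If there is a positive pair, then $v$ is dissipative.

\textup{3.} If there is a positive pair and $d=1$, then the conclusion of part
\textup{4} of the theorem holds.

\textup{4.} Under Condition \textup{C}, the set of $v\in(0,1]$ with $s_*\leq1$ is
an interval $(0,v_*]$, where $0<v_*<1$.
\end{stats*}

\begin{proof}[Proof of Statement $1$]
Let $\bar E=\max_{[0,T]}E$. Formula \eqref{work} and Lemma \ref{cut} for the pair
$(-v,1)$ give
\[
\bar E\leq E(0)+C\Bigl(R^{1/2}\bar E^{1/2}+R^{1/4}\bar E^{3/4}
+T(\bar E/R)^{1/2}+T\bar E/R\Bigr).
\]
Take $R=\Lambda T$ with $\Lambda=4C+1+\ell$. The last term contributes at most
$\bar E/4$. By Young's inequality the other three contribute at most
$\bar E/4+C'T$.
\end{proof}

\begin{proof}[Proof of Statement $2$]
The upper bound on the mean drag follows from Statement 1 and \eqref{work}.
For $T\geq1+E(0)$ we have $E\leq CT$ on $[0,T]$. Use the positive pair and take
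$R=\Lambda T$. Here $\Lambda$ is independent of the solution, and so large that
the right-hand side of \eqref{rate} is at most $\kappa/2$ on $[0,T]$. Then
$\Phi_R(T)-\Phi_R(0)\geq\kappa T/2$. By \eqref{size}, $\Phi_R(0)=o(T)$. Hence,
for large $T$,
\begin{equation}\label{grow}
\Phi_{\Lambda T}(T)\geq\kappa T/4 .
\end{equation}
Applying \eqref{size} at time $T$, we obtain
\[
\kappa/4\leq C\bigl((E(T)/T)^{1/2}+(E(T)/T)^{3/4}\bigr).
\]
Thus $E(T)/T$ is eventually bounded below by a positive constant independent of
the solution. We conclude by \eqref{work}.
\end{proof}

\begin{proof}[Proof of Statement $3$]
Apply Lemma \ref{pruf} to $u(T)$ with radius $\Lambda_1T$, where
$\Lambda_1\geq2\Lambda$ and $\lambda$ will be chosen below. Put
$\varepsilon=1-\lambda^2$. From $u=h+\lambda\ee^{\ii\alpha}$ and
$\alpha'=2\Re(h\ee^{-\ii\alpha})$ we get
\begin{align*}
\eta&=|h|^2+\lambda\alpha'-\varepsilon,\\
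p&=\Im(\bar hu_x)+\lambda\,\partial_x\Im(h\ee^{-\ii\alpha})
+\lambda\alpha'(\lambda+\alpha'/2).
\end{align*}
Substitute these into $\Phi_{\Lambda T}(T)$ and integrate the exact derivative
by parts. Since $|\alpha'|\leq2|h|$ and $E(T)\leq CT$, inequality \eqref{grow} gives
\[
\kappa T/4\leq C\bigl(T^{1/2}\|h\|+\|h\|^2+\varepsilon T\bigr).
\]
The norm is that of $L^2(-2\Lambda T,2\Lambda T)$, and $C$ does not depend on
$\lambda$ or $\Lambda_1$. If $C\varepsilon\leq\kappa/8$, then
$\|h\|^2\geq\kappa_1T$, with $\kappa_1>0$ also independent of $\lambda$ and
$\Lambda_1$.

On the other hand, Lemma \ref{cut} for the pair $(1,0)$ gives
\[
\int\chi_{\Lambda_1T}\,\eta(T)\leq C\Lambda_1^{-1/2}T+o(T).
\]
Lemma \ref{pruf} now yields
\[
2\pi\mathcal N_\lambda(u(T))\geq
\bigl(\kappa_1-2C\Lambda_1^{-1/2}-8\varepsilon\Lambda_1\bigr)T-o(T).
\]
Choose first $\Lambda_1$ large and then $\varepsilon$ small, so that the
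coefficient of $T$ is at least $\kappa_1/2$.
\end{proof}

\begin{proof}[Proof of Statement $4$]
The set does not contain $1$, because $s_*>v^{2/3}$. It consists of those $v<1$
for which \eqref{stat} is solvable with $s=1$. For $r\leq1$ the function
\[
G_1(r)=v^2(r^{-3}-r)+2r^3-2r
\]
is nondecreasing in $v$. So a solution for one value of $v$ is a subsolution for
all smaller values, and the set is an interval.

To see that it is nonempty, put $\delta=\min\{1/2,1/g\}$ and
$f=(-\partial_x^2+\delta^2)^{-1}V$. Then $0\leq f\leq g/(2\delta)$ and
$\delta^2f\leq\frac12\min\{f,1\}$. Since $2(1-\ee^{-2f})\geq\min\{f,1\}$, formula
\eqref{Gf} shows that $\ee^{-f}$ is a subsolution for $s=1$ and small $v$.

Finally, suppose $s_*>1$ for some $v$. By Lemma \ref{C} and Statement 2, all
nearby Mach numbers are dissipative, so they admit no steady solution. The
interval is therefore closed in $(0,1]$.
\end{proof}

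Parts 1 and 2 of the theorem follow from Statement 2 and Lemmas \ref{A} and
\ref{B}. Part 3 follows from Statements 2 and 4 and Lemma \ref{C}. Part 4 follows
from Statement 3, which completes the proof.

\begin{thebibliography}{99}
\small
\bibitem{BL} T.~B.~Benjamin and M.~J.~Lighthill, On cnoidal waves and bores,
Proc. Roy. Soc. London A \textbf{224} (1954), 448--460.
\bibitem{BG} H.~Brezis and T.~Gallou\"et, Nonlinear Schr\"odinger evolution
equations, Nonlinear Anal. \textbf{4} (1980), 677--681.
\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz, Some continuation and
variational methods for positive solutions of nonlinear elliptic eigenvalue
problems, Arch. Rational Mech. Anal. \textbf{58} (1975), 207--218.
\bibitem{CV} Critical velocities for the 1D Gross--Pitaevskii equation with a
traveling measure potential, preprint, arXiv:2612.21901 (2026).
\bibitem{EA} P.~Engels and C.~Atherton, Stationary and nonstationary fluid flow
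of a Bose--Einstein condensate through a penetrable barrier, Phys. Rev. Lett.
\textbf{99} (2007), 160405.
\bibitem{FPR} T.~Frisch, Y.~Pomeau and S.~Rica, Transition to dissipation in a
model of superflow, Phys. Rev. Lett. \textbf{69} (1992), 1644--1647.
\bibitem{GVC} N.~Geracitano, F.~Viola and V.~Citro, Stationary superfluid wakes
above the critical velocity, preprint, arXiv:2611.37747 (2026).
\bibitem{Ha} V.~Hakim, Nonlinear Schr\"odinger flow past an obstacle in one
dimension, Phys. Rev. E \textbf{55} (1997), 2835--2845.
\bibitem{ILR} I.~Ianni, S.~Le~Coz and J.~Royer, On the Cauchy problem and the
black solitons of a singularly perturbed Gross--Pitaevskii equation, SIAM J.
Math. Anal. \textbf{49} (2017), 1060--1099.
\bibitem{Lac} A.~A.~Lacey, Mathematical analysis of thermal runaway for spatially
inhomogeneous reactions, SIAM J. Appl. Math. \textbf{43} (1983), 1350--1366.
\bibitem{La} L.~D.~Landau, The theory of superfluidity of helium II, J. Phys.
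USSR \textbf{5} (1941), 71--90.
\bibitem{LEGK} A.~M.~Leszczyszyn, G.~A.~El, Yu.~G.~Gladush and A.~M.~Kamchatnov,
Transcritical flow of a Bose--Einstein condensate through a penetrable barrier,
Phys. Rev. A \textbf{79} (2009), 063608.
\bibitem{LW} F.~Lin and J.~Wei, Superfluids passing an obstacle and vortex
nucleation, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 6801--6824.
\bibitem{LS} J.~E.~Lin and W.~A.~Strauss, Decay and scattering of solutions of a
nonlinear Schr\"odinger equation, J. Funct. Anal. \textbf{30} (1978), 245--263.
\bibitem{Ma} M.~Mari\c{s}, Stationary solutions to a nonlinear Schr\"odinger
equation with potential in one dimension, Proc. Roy. Soc. Edinburgh A
\textbf{133} (2003), 409--437.
\bibitem{Mo} C.~S.~Morawetz, Time decay for the nonlinear Klein--Gordon equation,
Proc. Roy. Soc. London A \textbf{306} (1968), 291--296.
\bibitem{Pa} N.~Pavloff, Breakdown of superfluidity of an atom laser past an
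obstacle, Phys. Rev. A \textbf{66} (2002), 013610.
\bibitem{Te} G.~Teschl, Renormalized oscillation theory for Dirac operators,
Proc. Amer. Math. Soc. \textbf{126} (1998), 1685--1695.
\bibitem{TGD} I.~Tobasco, D.~Goluskin and C.~R.~Doering, Optimal bounds and
extremal trajectories for time averages in nonlinear dynamical systems, Phys.
Lett. A \textbf{382} (2018), 382--386.
\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat, Interaction between solitons in a
stable medium, Sov. Phys. JETP \textbf{37} (1973), 823--828.
\end{thebibliography}

\end{document}
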